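# Who Wins on Ordered Structures?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lower bounds proved with logical games bear on classes such as NL and P when the structures carry a linear order. Fagin, Immerman, Kolaitis, Lenchner and Sengupta asked how hard it is to determine the winner of four such games on ordered structures, where the known reductions break down. We show that the Ehrenfeucht–Fraïssé (EF) game on ordered graphs can be decided in time $N^{O(\log N)}$, and that this is optimal under the Exponential Time Hypothesis. The multi-structural (MS) game on ordered structures is NP-hard and lies in nondeterministic quasi-polynomial time, so it is provably not NEXPTIME-hard. Under randomized reductions it is NP-hard even on binary strings, where the EF game is in P, and even when the number of rounds is only approximated. We also classify the two pebble games. Our main gadget is a clock that consumes all of Spoiler's rounds, leaving him none with which to exploit the order.

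## 1 Introduction

A logical game measures the resources needed to tell structures apart. The EF game measures quantifier rank, the pebble game measures the number of variables, and the existential pebble game does the same for existential positive formulas. The MS game, introduced by Immerman [11] and revived in [6], is played on two *sets* of structures and measures the number of quantifiers.

Each game comes with a decision problem: given the structures and the number of rounds or pebbles, does Spoiler win? Following [5], we call these problems WIN(EF), WIN(PB), WIN(∃PB) and WIN(MS). Pezzoli [18] proved that WIN(EF) is PSPACE-complete. Grohe [9] proved that the pebble game is P-complete for each fixed number $k\ge2$ of pebbles; its counting variant, with $k$ in the input, was recently shown to be EXPTIME-complete [2, 16]. Kolaitis and Panttaja [15] proved that WIN(∃PB) is EXPTIME-complete. Fagin, Immerman, Kolaitis, Lenchner and Sengupta [5] proved that WIN(MS) is PSPACE-hard and in NEXPTIME, and conjectured that it is NEXPTIME-complete.

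These results concern unordered structures, whereas the motivation for the MS game comes from ordered ones. Every NL property of ordered $n$-element structures is definable with $O(\log n)$ quantifiers [11], so a superlogarithmic lower bound for a property in NP would separate NL from NP. The hardness proofs for the EF, pebble and MS games rely on gadgets with many automorphisms, and an order destroys those automorphisms. The paper [5] therefore ends by asking for the complexity of all four games on ordered structures.

In this paper, we take up that question. We write $\mathrm{WIN}^<$ for the restriction of a problem to ordered inputs, and $N$ for the input length.

We first show that only $O(\log N)$ rounds matter. This places $\mathrm{WIN}^<(\mathrm{EF})$ in $\mathrm{DSPACE}(\log^2N)$ and $\mathrm{WIN}^<(\mathrm{MS})$ in $\mathrm{NTIME}(N^{O(\log N)})$ (Proposition 4). The two pebble games are settled by short arguments (Proposition 6). Our main results are three lower bounds.

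- On ordered graphs, $\mathrm{WIN}^<(\mathrm{EF})$ has no $N^{o(\log N)}$-time algorithm under the Exponential Time Hypothesis (ETH). Under ETH it is thus neither in P nor NP-hard (Theorem 8).
- For a fixed schema, $\mathrm{WIN}^<(\mathrm{MS})$ is NP-hard (Theorem 10).
- On binary strings, approximating the least number of quantifiers in a separating sentence to within an additive $(\log N)^{1-\varepsilon}$ is NP-hard under randomized reductions (Theorem 12). An additive error of $O(\log N)$ is trivial to achieve.

The first two results use a clock. Spoiler must count certain blocks by binary search, which takes all of his rounds. No round remains for verifying that a block is of the right kind. He can verify it for free only if the elements pebbled during the search also solve a hard problem.

From [5] we borrow the idea of detecting a dominating set with an undominated vertex, and the use of inapproximability to absorb slack. The third result adapts Hirahara's reduction for learning programs [10]; the new point is that sentences can store tables almost as efficiently as counting allows. In related work, Khoussainov and Liu [13] gave algorithms for EF games on special classes, and Koenig, Padon, Immerman and Aiken [14] proved NP-completeness of separation with a fixed number of quantifiers when the schema is part of the input.

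We do not obtain a completeness result for $\mathrm{WIN}^<(\mathrm{MS})$. The gap between NP and nondeterministic quasi-polynomial time remains open.

## 2 Preliminaries and Background

Schemas are fixed, finite and relational. A structure is *ordered* if the symbol $<$ is interpreted as a linear order. Input structures are finite and nonempty. A *binary string* is an ordered structure with one unary relation $P$. Logarithms are to base 2. ETH [12] implies that 3SAT with $v$ variables cannot be solved in time $2^{o(v)}$.

The *atomic type* of a tuple is the set of atomic formulas it satisfies. Two pebbled structures form a *matching pair* if their tuples of pebbled elements have the same atomic type.

In a round of the EF game on $(\mathbf A,\mathbf B)$, Spoiler (he) pebbles an element of one structure, and Duplicator (she) pebbles an element of the other. She wins if the final pair matches. We write $\mathbf A\equiv_m\mathbf B$ if she has a winning strategy for $m$ rounds.

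In a round of the MS game on $(\mathcal A,\mathcal B)$, Spoiler chooses a side and pebbles an element of every structure on that side. Duplicator then makes any number of copies of the structures on the other side and pebbles an element of each. She wins if some pair from opposite sides matches at the end.

**Theorem 1** ([4, 6, 11]). *Spoiler wins the $m$-round EF game on $(\mathbf A,\mathbf B)$ iff a sentence of quantifier rank at most $m$ distinguishes them. He wins the $m$-round MS game on $(\mathcal A,\mathcal B)$ iff a sentence with at most $m$ quantifiers separates them, that is, holds throughout $\mathcal A$ and fails throughout $\mathcal B$.*

The first statement also holds for infinite structures. In the second, we may take the sentence to be prenex with exactly $m$ quantifiers. We also use the standard fact that all finite linear orders with at least $2^m-1$ elements are $\equiv_m$-equivalent to each other and to $\omega+\omega^*$ [19, Chapter 6].

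## 3 The Upper Bounds

Quantifier-free formulas cost nothing in the MS game. In a structure with at least two elements, fix a variable $e$ and let a variable $y$ stand for the bit $[y=e]$. We can then quantify over a $j$-bit *number* using $j$ quantifiers. Every condition on such numbers, however complicated, is a quantifier-free formula. This is a syntactic form of parallel play [1], and we use it freely.

The next lemma is the familiar halving construction (compare [11]).

**Lemma 2.** *There is a formula $\mathrm{Dist}_j(x,y,d)$ with $5j$ quantifiers, where $d$ is a $j$-bit number, stating that $y$ lies exactly $d$ steps after $x$.*

*Proof.* Let $\mathrm{Dist}_0$ be $x=y$. For $d=2d'+b$ with $b\in\{0,1\}$, let $\mathrm{Dist}_{j+1}(x,y,d)$ be

$$\exists z\,\exists z'\,\Big[\mathrm{step}_b(z,z')\wedge\forall u\,\forall v\,\big(((u,v)=(x,z)\vee(u,v)=(z',y))\to \mathrm{Dist}_j(u,v,d')\big)\Big].$$

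Here $\mathrm{step}_b$ says that $z'=z$ if $b=0$, and that $z'$ is the successor of $z$ if $b=1$. This takes one quantifier. ∎

We omit the subscript of $\mathrm{Dist}$ from now on. For strings, a sharper form of the following lemma appears in [1].

**Lemma 3.** *If $\mathcal A$ and $\mathcal B$ are sets of ordered structures of total length $N$ with no isomorphism type in common, then a sentence with $O(\log N)$ quantifiers separates them.*

*Proof.* Let $\mathbf A_1,\dots,\mathbf A_M$ be the members of $\mathcal A$ with at least two elements. Identify the universe of $\mathbf A_i$ with $\{0,\dots,n_i-1\}$. Our sentence says that the least element $e$ differs from the greatest element $f$, and that there are numbers $i\in[M]$ and $d=n_i-1$ such that $\mathrm{Dist}(e,f,d)$ holds and, for each relation symbol $R$,

$$\forall \bar x\,\exists\bar d\,\Big[\bigwedge_j \mathrm{Dist}(e,x_j,d_j)\wedge\big(R(\bar x)\leftrightarrow \bar d\in R^{\mathbf A_i}\big)\Big].$$

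This sentence has $O(\log N)$ quantifiers and holds exactly in the copies of the $\mathbf A_i$. A disjunct $\exists x\,(\theta(x)\wedge\forall y\; y=x)$, with $\theta$ quantifier-free, handles the one-element members of $\mathcal A$. ∎

**Proposition 4.** *The problem $\mathrm{WIN}^<(\mathrm{EF})$ is in $\mathrm{DSPACE}(\log^2N)$, and hence in $\mathrm{DTIME}(N^{O(\log N)})$. The problem $\mathrm{WIN}^<(\mathrm{MS})$ is in $\mathrm{NTIME}(N^{O(\log N)})$.*

*Proof.* Isomorphism of ordered structures is decidable in logarithmic space. If the two sides share an isomorphism type, Duplicator wins. Otherwise, Spoiler wins both games whenever $m$ reaches the bound of Lemma 3. So assume $m=O(\log N)$.

For the EF game, search the game tree, storing two elements per round. For the MS game, guess a quantifier prefix and a truth value for each of the at most $N^{m+1}$ atomic types of $m$-tuples realized in the input. Then evaluate the resulting sentence on every structure. ∎

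The space hierarchy theorem and the nondeterministic time hierarchy theorem now give the following.

**Corollary 5.** *The problem $\mathrm{WIN}^<(\mathrm{EF})$ is not PSPACE-hard under logspace reductions, and $\mathrm{WIN}^<(\mathrm{MS})$ is not NEXPTIME-hard under polynomial-time many-one reductions.*

We next dispose of the easy cases. Parts (1) and (2) below are folklore.

**Proposition 6.**
1. *On strings, WIN(EF) is in P.*
2. *The problem $\mathrm{WIN}^<(\mathrm{PB})$ is in LOGSPACE.*
3. *The problem WIN(∃PB) reduces in logspace to $\mathrm{WIN}^<(\exists\mathrm{PB})$, with the same number of pebbles. Hence the completeness results of [15] hold on ordered structures.*

*Proof.* (1) For possibly empty strings, $u\equiv_{t+1}v$ iff every factorization $u=u_1au_2$ around a letter $a$ is matched by a factorization $v=v_1av_2$ with $u_1\equiv_tv_1$ and $u_2\equiv_tv_2$, and conversely. Apply dynamic programming to pairs of factors, with $t=O(\log N)$.

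(2) With one pebble, it suffices to compare the realized atomic types. Suppose there are $k\ge2$ pebbles. If corresponding pebbles ever have different ranks in the two orders, Spoiler wins by walking two pebbles downward on the side with the larger rank. Hence Duplicator wins iff the universes have equal size and the order isomorphism preserves the relations and their complements on all tuples with at most $k$ distinct entries.

(3) Given $(\mathbf A,\mathbf B)$, order both universes arbitrarily. Output $\mathbf A$ and the direct product $\mathbf A\times\mathbf B$, ordered lexicographically. A partial homomorphism $h$ into $\mathbf B$ gives the order-preserving partial homomorphism $a\mapsto(a,h(a))$ into the product. Conversely, a partial homomorphism into the product projects to one into $\mathbf B$. Duplicator's strategies therefore transfer in both directions. ∎

## 4 The Lower Bounds

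We introduce the clock on the EF game, where it is simplest, and then use it for the MS game. The result on strings needs a separate construction.

### 4.1 Warm-Up: EF Games on Ordered Graphs

#### The Building Block Gadgets

A *gadget* $\Gamma$ has a finite ordered set of *labels*, each either *ordinary* or *special*. Given a finite or infinite word $w$ over $\{\mathsf p,\mathsf s\}$, we form an ordered structure $\Gamma[w]$ by replacing each letter with a *block*:

- the letter $\mathsf p$ becomes a *plain block*, with one element for each ordinary label;
- the letter $\mathsf s$ becomes a *special block*, with one element for every label.

Elements are ordered first by block and then by label. We write $x\sim y$ if $x$ and $y$ lie in the same block. The gadget also specifies further relations. Whether a tuple belongs to one of them must depend only on the labels of its entries and on the relations $<$ and $\sim$ among them. The labels themselves are not part of the structure.

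Fix $k\ge1$, and put $R=2^{k+1}$ and $w_L=\mathsf p^R(\mathsf s\,\mathsf p^R)^L$. The *clock* for $\Gamma$ is the pair

$$\mathbf A=\Gamma[w_{2^k}],\qquad \mathbf B=\Gamma[w_{2^k-1}].$$

Each structure has $O(4^k)$ blocks. Let $\mathbf A^\infty$ and $\mathbf B^\infty$ be obtained by replacing every run $\mathsf p^R$ with $\mathsf p^\omega\mathsf p^{\omega^*}$. Then

$$\mathbf A\equiv_{k+1}\mathbf A^\infty\quad\text{and}\quad\mathbf B\equiv_{k+1}\mathbf B^\infty.\tag{1}$$

Indeed, Duplicator follows her strategy for linear orders within each run and copies Spoiler's labels.

Elements on opposite sides are *in the same place* if they stand in the same relations $<$, $=$ and $\sim$ to corresponding pebbles.

**Lemma 7 (Clock Lemma).** *Duplicator can play $k$ rounds on $(\mathbf A^\infty,\mathbf B^\infty)$ so that corresponding pebbles have the same labels and the same relations $<$ and $\sim$, and every element $x$ of either structure satisfies one of the following.*

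*(a) The other structure has an element with the same label in the same place.*

*(b) The label of $x$ is special, its block contains no pebble, and for every ordinary label the other structure has an element with that label in the same place as $x$.*

*Proof.* The two words have the form $\mathsf p^\omega\,U^L\,\mathsf p^{\omega^*}$, where $U=\mathsf p^{\omega^*}\mathsf s\,\mathsf p^\omega$. Duplicator copies moves in the prefix $\mathsf p^\omega$ and in the suffix $\mathsf p^{\omega^*}$. She regards the copies of $U$ as the points of linear orders of sizes $2^k$ and $2^k-1$. Her $k$-round strategy for these orders selects a copy, and she answers with the same element of that copy.

If $x$ lies in the prefix, the suffix or a pebbled copy, then (a) holds. Otherwise, take the nearest piece to the left of $x$ that is the prefix or a pebbled copy. The corresponding piece on the other side ends in $\mathsf p^\omega$, so it contains a plain block to the right of all its pebbles. Every element of that block is in the same place as $x$. This gives (a) if the label of $x$ is ordinary, and (b) if it is special. ∎

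For Spoiler's strategies we need some terminology. A *gap* is the possibly empty set of elements strictly between consecutive pebbles, or before the first, or after the last. Its *weight* is the number of special blocks it wholly contains. A new pebble splits a gap into two whose weights sum to the old weight or to one less. If an element lies in a gap but its block is not contained in that gap, then its block contains a pebble.

**Theorem 8.** *On ordered undirected graphs, $\mathrm{WIN}^<(\mathrm{EF})$ is W[2]-hard when parameterized by the number of rounds. Under ETH, it cannot be solved in time $N^{o(\log N)}$.*

*Proof.* We reduce from Dominating Set. Given $(G,k)$, let the ordinary labels be the vertices of $G$, and add one special label $z$. Two distinct elements are adjacent if they lie in the same block, or if their labels are equal or adjacent vertices of $G$. The only relations are adjacency and $<$. We claim that $G$ has a dominating set of size at most $k$ iff Spoiler wins the $(k+1)$-round game on the clock $(\mathbf A,\mathbf B)$.

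- **A dominating set gives Spoiler a win.** Let $u_1,\dots,u_k$ dominate $G$. After round $i$, Spoiler maintains corresponding gaps of weight at least $2^{k-i}$ in $\mathbf A$ and exactly $2^{k-i}-1$ in $\mathbf B$. Initially these are the two universes.

  In round $i\le k$, he pebbles the label $u_i$ in the middle special block of the gap in $\mathbf B$. Both new gaps there have weight $2^{k-i}-1$. Duplicator must answer in the gap in $\mathbf A$. The new weights there sum to at least $2^{k-i+1}-1$, so one is at least $2^{k-i}$.

  In the last round, he pebbles the label $z$ in a special block contained in the gap in $\mathbf A$. This element is adjacent to no pebble. Every element of the gap in $\mathbf B$, however, is adjacent to a pebble. For a vertex label this follows from domination. For the label $z$ it holds because the gap has weight 0, so the element shares its block with a pebble.

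- **Without a dominating set, Duplicator wins.** By (1), we may play on $(\mathbf A^\infty,\mathbf B^\infty)$. Duplicator follows Lemma 7 for $k$ rounds. Let $x$ be Spoiler's last move. In case (a), she answers with the element provided. In case (b), $x$ has label $z$ and is adjacent to no pebble. Some vertex $v$ is not dominated by the pebbled labels, and she answers with label $v$ in the same place.

The clock has $O(4^k|V(G)|)$ elements, which proves W[2]-hardness.

For the time bound we use a standard reduction (see [17]). Split the $v$ variables of a 3CNF into $k=\lceil\sqrt v\rceil$ groups of size at most $k$. For each group, create a clique consisting of its assignments and one extra vertex. For each clause, create a vertex adjacent to the assignments satisfying it. A dominating set of size $k$ must contain one vertex from each clique, so one exists iff the formula is satisfiable. The resulting game has length $N=2^{O(\sqrt v)}$, and $N^{o(\log N)}=2^{o(v)}$. ∎

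Some hypothesis is needed in Theorem 8, since the problem lies in PSPACE.

### 4.2 NP-Hardness of MS Games

In the MS game, one sentence must handle many clocks at once. We make the choices for different clocks conflict along the edges of a graph. Spoiler can evade some conflicts by varying the atomic type of his pebbles, and the following gap absorbs that freedom.

**Theorem 9** (Zuckerman [20], building on Feige and Kilian [7]). *For every $\varepsilon\in(0,1/2)$, it is NP-hard to distinguish $n$-vertex graphs of chromatic number at most $n^\varepsilon$ from those of chromatic number at least $n^{1-\varepsilon}$.*

#### The Reduction Instance

Let $G$ have $n$ vertices, and put $\kappa=\lceil n^{1/4}\rceil$. Let $k\ge3$ be the least odd integer with $2^{\binom k2-1}>n\kappa$, so that $k=O(\sqrt{\log n})$. To the pairs $(v,\gamma)\in V(G)\times[\kappa]$, assign distinct graphs $H_{v,\gamma}$ on $[k]$, each with a positive even number of edges.

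For each vertex $v$ we define a gadget $\Gamma_v$. Its labels are *tokens* and *probes*. The tokens are the pairs $(\gamma,i)\in[\kappa]\times[k]$, and they are ordinary. A probe is a function $\varphi$ from $[\kappa]$ to graphs on $[k]$. There are three kinds of probes.

- The *special probes* are the constant functions with value $H_{v,\gamma}$, for $\gamma\in[\kappa]$. These are the only special labels.
- The *decoys* are the constant functions whose value is obtained from some $H_{v,\gamma}$ by adding or deleting one edge.
- The *blockers* are defined as follows. For each $\gamma$ and each graph
$$H\in\{H_{u,\gamma}:uv\in E(G)\}\cup\{H_{v,\gamma'}:\gamma'\ne\gamma\},$$
there is a blocker that maps $\gamma$ to $H$ and every other color to the edgeless graph.

The relations are $<$, $\sim$ and three relations determined by labels:

- $\mathrm{First}$ holds of the tokens $(\gamma,1)$;
- $\mathrm{Next}$ holds of the pairs $((\gamma,i),(\gamma,i+1))$;
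- $\mathrm{Edge}$ holds of $(\varphi,(\gamma,i),(\gamma,j))$ when $\{i,j\}$ is an edge of $\varphi(\gamma)$.

Let $(\mathbf A_v,\mathbf B_v)$ be the clock for $\Gamma_v$. Put $\mathcal A=\{\mathbf A_v:v\in V(G)\}$ and $\mathcal B=\{\mathbf B_v:v\in V(G)\}$. These sets are computable in polynomial time.

**Theorem 10.** *For this schema, $\mathrm{WIN}^<(\mathrm{MS})$ is NP-hard under deterministic many-one reductions.*

*Proof.* We consider the $(k+1)$-round game on $(\mathcal A,\mathcal B)$.

**A coloring gives Spoiler a win.** Let $\chi$ be a proper $\kappa$-coloring of $G$. Write $y_i$ for the $i$-th pebbled element. The *halves* after round $i$ are the two gaps next to $y_i$; initially, the only half is the whole universe. Spoiler plays as follows.

- *Odd rounds $i$, on a copy of $\mathbf B_w$.* He chooses a half of weight less than $2^{k-i+1}$. He pebbles the token $(\chi(w),i)$ in a median special block of this half, or in any block it contains if its weight is 0. If it contains no block at all, which requires $i>1$, he *protests*. To do so, he pebbles $y_{i-1}$ to indicate the left half, or another element of the same block to indicate the right half.
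- *Even rounds $i$, on a copy of $\mathbf A_v$.* If $y_{i-1}\sim y_{i-2}$, he reads this as a protest and pebbles an element of a block contained in the indicated half. Otherwise, he chooses a half of weight at least $2^{k-i+1}$.
  - If $i\le k$, he chooses a plain block in this half with at least $2^{k-i}$ of its special blocks on each side. There he pebbles the token $(\gamma,i)$, where $(\gamma,1)$ is the label of $y_1$.
  - If $i=k+1$, he pebbles the special probe $H_{v,\chi(v)}$ in a special block contained in the half.

Whenever these instructions cannot be followed, he plays arbitrarily.

Suppose that copies of $\mathbf A_v$ and $\mathbf B_w$ match at the end, and hence after every round. Until a protest occurs, the following statements hold by induction for $i\le k$.

1. The pebble $y_i$ has label $(\gamma,i)$ in $\mathbf A_v$, for one fixed $\gamma$, and label $(\chi(w),i)$ in $\mathbf B_w$.
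2. If $i$ is even, every half in $\mathbf A_v$ has weight at least $2^{k-i}$, and some half in $\mathbf B_w$ has weight less than $2^{k-i}$.
3. If $i$ is odd, both halves in $\mathbf B_w$ have weight less than $2^{k-i}$, and some half in $\mathbf A_v$ has weight at least $2^{k-i}$.

Statement 1 holds because $\mathrm{First}$ and $\mathrm{Next}$ are preserved. For statements 2 and 3, the gap split in round $i$ has weight at least $2^{k-i+1}$ in $\mathbf A_v$ and smaller weight than this in $\mathbf B_w$. Spoiler's move gives the claim on his own side. On the other side, the two new weights sum to the old weight or to one less, which gives the rest.

If a protest occurs, Spoiler's next element lies in the indicated half and in an unpebbled block. The structure $\mathbf B_w$ has no such element. So no protest occurs.

The last pebble in $\mathbf B_w$ therefore lies in an unpebbled block within a gap of weight 0, so its label is ordinary. Through the relation $\mathrm{Edge}$, it must induce the graph $H_{v,\chi(v)}$ on $y_1,\dots,y_k$. A token induces no edges, and a decoy induces an odd number of edges. A blocker induces either no edges, or $H_{u,\chi(w)}$ with $uw\in E(G)$, or $H_{w,\gamma'}$ with $\gamma'\neq\chi(w)$. None of these equals $H_{v,\chi(v)}$, since $\chi$ is proper. Hence no matching pair survives.

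**A win for Spoiler gives a coloring.** Suppose that $Q_1y_1\cdots Q_ky_k\,Qx\,\theta$ separates $(\mathcal A,\mathcal B)$, with $\theta$ quantifier-free. Let $\Theta=\theta$ if $Q=\exists$, and $\Theta=\neg\theta$ otherwise.

Fix a vertex $v$. By (1), the sentence holds in $\mathbf A_v^\infty$ and fails in $\mathbf B_v^\infty$. Play $k$ EF rounds on this pair. Spoiler chooses a witness in $\mathbf A_v^\infty$ when $Q_i=\exists$, and a counterexample in $\mathbf B_v^\infty$ when $Q_i=\forall$. Duplicator follows Lemma 7.

Afterwards, one structure has an element $x_v$ satisfying $\Theta$ and the other has none. Case (a) of the lemma cannot apply to $x_v$. Thus $x_v$ is a special probe, say with value $H_{v,c}$, and

> (∗) no ordinary label of $\Gamma_v$, put in the place of $x_v$, gives an atomic type satisfying $\Theta$.

We claim that the pebbled labels are $(\gamma,1),\dots,(\gamma,k)$, in some order, for a single $\gamma$. Otherwise, fewer than $k$ tokens of each color are pebbled, so there are at most $k(k-2)/2<\binom k2$ pairs of distinct pebbled tokens of equal color. Some pair of indices $\{i,j\}$ is then not pebbled within any color. The decoy obtained by flipping $\{i,j\}$ in $H_{v,c}$ has the same atomic type as $x_v$, contradicting (∗). Moreover, $c=\gamma$, since otherwise the blocker mapping $\gamma$ to $H_{v,c}$ contradicts (∗).

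Color $v$ with the triple consisting of $\gamma$, the atomic type of the $k$ pebbles, and the index of the gap containing $x_v$. Suppose that adjacent vertices $u$ and $v$ receive the same triple. The atomic type determines the index of every pebbled token, through $\mathrm{First}$ and $\mathrm{Next}$. So the blocker of $\Gamma_v$ mapping $\gamma$ to $H_{u,\gamma}$, put in the place of $x_v$, has the atomic type that $x_u$ has in the play for $u$. That type satisfies $\Theta$, contradicting (∗). The coloring is therefore proper.

**Hardness using inapproximability.** The atomic type of the pebbles is determined by their order, their indices, and which consecutive pebbles share a block. The coloring thus uses at most

$$\kappa\,(k!)^2\,2^k(k+1)=n^{1/4+o(1)}$$

colors. For large $n$, Spoiler wins if the chromatic number is at most $n^{1/4}$ and loses if it is at least $n^{3/4}$. Theorem 9 completes the proof. ∎

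### 4.3 The Construction on Binary Strings

On strings there are no probes to work with, so we limit Spoiler by counting instead. Let $\mathrm{tp}(m)$ be the number of atomic types of $m$-tuples in binary strings. A new element either equals an earlier one or carries one of two letters in one of at most $m+1$ gaps. Hence

$$2\,\mathrm{tp}(m)\le \mathrm{tp}(m+1)\le(3m+2)\,\mathrm{tp}(m).\tag{2}$$

Up to equivalence on strings, there are at most $2^{m+\mathrm{tp}(m)}$ sentences with $m$ quantifiers. We shall see that a few extra quantifiers suffice to consult an arbitrary table with $\mathrm{tp}(m)$ entries. Following Hirahara [10], we then encrypt the class of each string so that a small table suffices only if a constraint system is satisfiable.

**Theorem 11** (Dinur, Fischer, Kindler, Raz and Safra [3]). *For every $\beta\in(0,1)$ there is a constant $q$ for which the following is NP-hard. Given $n$ constraints, each on $q$ variables over an alphabet $\Sigma$ of size at most $n$, distinguish satisfiable systems from those in which no assignment satisfies more than a $2^{-\log^\beta n}$ fraction of the constraints.*

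**Theorem 12.** *For every $\varepsilon\in(0,1)$, there is a randomized polynomial-time reduction from SAT to triples $(\mathcal A,\mathcal B,m)$, where $\mathcal A$ and $\mathcal B$ are sets of binary strings, with the following properties.*

- *If the formula is satisfiable, Spoiler wins the $m$-round MS game.*
- *Otherwise, with probability at least $3/4$, Duplicator wins the MS game with $m+\lceil(\log N)^{1-\varepsilon}\rceil$ rounds.*

#### The Reduction Instance

Take a system from Theorem 11 with $\beta=1-\varepsilon/3$. We may assume that $n$ is large and that every constraint has a satisfying tuple. Put

$$D=n^q,\qquad \lambda=10D,\qquad t=\lceil20q\log n\rceil.$$

For a variable $x$ occurring in $\deg(x)\ge1$ constraints, put $\lambda_x=\lambda\deg(x)$. For each $x$ and each $a\in\Sigma$, choose an independent uniform *key* $K_{x,a}\in\{0,1\}^{\lambda_x}$.

There are two disjoint kinds of *addresses*: value addresses $\langle x,a\rangle$ with $a\in\Sigma$, and key addresses $\langle x,j\rangle$ with $j\in[\lambda_x]$. Their total number $s$ is at most $2q\lambda n$. Let $m_0$ be least with $\mathrm{tp}(m_0)\ge s$, so that $m_0=O(\log n)$.

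Every atomic type of $m_0$-tuples is realized in the string $(01)^{m_0}$. Represent each address by an $m_0$-tuple of positions in this string, numbered from 0, so that different addresses have different atomic types.

A *record* consists of the string $(01)^{m_0}$, then fixed-width binary codes for the tuples of $q+qt$ addresses, and then one final bit. All records have the same length $\ell=(\log n)^{O(1)}$. A random *example* is generated as follows.

1. Choose a uniform bit $b$ and a uniform constraint $C$, on variables $x_1,\dots,x_q$.
2. For each tuple $\alpha$ satisfying $C$, each $i\in[q]$ and each $h\in[t]$, choose an independent uniform index $j_{\alpha,i,h}\in[\lambda_{x_i}]$. Put
$$r_\alpha=\bigoplus_{i,h}K_{x_i,\alpha_i}[j_{\alpha,i,h}].$$
3. For each such $\alpha$, form a record listing the $q$ addresses $\langle x_i,\alpha_i\rangle$, then the $qt$ addresses $\langle x_i,j_{\alpha,i,h}\rangle$, and then the bit $b\oplus r_\alpha$.
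4. Concatenate the records, preceding each with $1^\ell$. Put the string in $\mathcal A$ if $b=1$ and in $\mathcal B$ if $b=0$.

The number $m=m_0+O((\log\log n)^2)$ is specified in the proof. Put

$$m'=m+\lceil\log^{1-2\varepsilon/3}n\rceil,\qquad \Delta=m'+\mathrm{tp}(m')+4.$$

By (2), $\mathrm{tp}(m')\le s\,(3m')^{m'-m_0+1}$. Therefore

$$\Delta=g\lambda n\quad\text{for some } g\le2^{o(\log^\beta n)}.\tag{3}$$

The reduction outputs $7\Delta$ independent examples, all generated with the same keys. Thus $N=n^{O(1)}$, and $m'\ge m+\lceil(\log N)^{1-\varepsilon}\rceil$.

*Proof of Theorem 12.*

**Satisfiability gives Spoiler a win.** Let $\sigma$ be a satisfying assignment. Define a table $F$ on addresses by

$$F\langle x,a\rangle=[\sigma(x)=a],\qquad F\langle x,j\rangle=K_{x,\sigma(x)}[j].$$

The *entries* of a record are the $F$-values of its addresses. In each example, exactly one record has its first $q$ entries equal to 1. The XOR of its other entries and its final bit is $b$. We express this test using only one copy of a block of $m_0$ quantifiers. All numbers below have $O(\log\ell)$ bits.

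A position $p$ starts a record iff its letter is 0 and the preceding $\ell$ letters are 1. By Lemma 2, saying this takes $O(\log\ell)$ quantifiers. The same bound suffices to read the letter at an offset from $p$ given by a number.

Let $\mathrm{Look}(p,h,y)$ say that there exist $z_1,\dots,z_{m_0}$ such that:

- the atomic type of $\bar z$ is that of an address with $F$-value $y$; and
- for every number $i\in[m_0]$, there are an element $z$ and a number $d$ such that $z=z_i$, $\mathrm{Dist}(p,z,d)$ holds, and $d$ is the $i$-th coordinate of the $h$-th tuple written in the record.

The first condition is quantifier-free. So is "$z=z_i$", which abbreviates $\bigwedge_{i'}(i=i'\to z=z_{i'})$. We check $d$ against the record by quantifying universally over a bit index and reading one letter. Thus $\mathrm{Look}$ has $m_0+O(\log\ell)$ quantifiers. It says that the $h$-th entry of the record at $p$ is $y$.

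We next define $X_j(p,h,h',y)$, saying that $0\le h'-h\le2^j$ and that entries $h,\dots,h'-1$ have XOR $y$. Let $X_0$ be

$$(h'=h\wedge y=0)\vee(h'=h+1\wedge\mathrm{Look}(p,h,y)).$$

The formula $X_{j+1}$ says that there are a number $f\in[h,h']$ and a bit $y_1$ such that

$$\forall u,u',y'\ \Big[(u,u',y')\in\{(h,f,y_1),\,(f,h',y\oplus y_1)\}\to X_j(p,u,u',y')\Big].$$

Each level adds $O(\log\ell)$ quantifiers and uses the preceding formula once.

Put $J=\lceil\log(qt)\rceil$. Our sentence says that some record, with start $p$ and final bit $y^*$, satisfies $X_J(p,h,h',y)$ for all triples

$$(h,h',y)\in\{(i,i+1,1):i\in[q]\}\cup\{(q+1,\;q+qt+1,\;1\oplus y^*)\}.$$

The triple is quantified universally, so $X_J$ occurs once. The sentence holds in an example iff $b=1$. Let $m$ be its number of quantifiers. This number does not depend on $F$ and equals $m_0+O((\log\log n)^2)$.

**Unsatisfiability gives Duplicator a win.** Fix a sentence $\psi$. Call a choice $K$ of all keys *good* if the truth value of $\psi$ equals $b$ on a random example with probability at least $0.9$.

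*Claim. Less than a $2^{-\Delta}$ fraction of the choices $K$ are good.*

Suppose otherwise, and let $\mathcal K$ be the set of good choices. We use a fixing argument in the style of [8]. While some unfixed key $K_{x,a}$ takes one value on more than a $2^{-\lambda_x/2}$ fraction of $\mathcal K$, fix it to that value and restrict $\mathcal K$ accordingly. Each step multiplies the density of $\mathcal K$ among the settings of the unfixed keys by more than $2^{\lambda_x/2}$.

At the end, let $I_x$ be the set of $a$ for which $K_{x,a}$ is fixed. Density never exceeds 1, so $\sum_x\lambda_x|I_x|\le2\Delta$. By (3), the average of $\sum_{x\in C}|I_x|$ over the constraints $C$ is at most $2g$.

Call $C$ *covered* if it has a satisfying tuple in $I_{x_1}\times\dots\times I_{x_q}$. Suppose at least half of the constraints are covered. By Markov's inequality, at least a quarter are covered and have all their lists $I_x$ of size at most $8g$. Choosing a random value from every nonempty list then satisfies an expected fraction of at least

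$$\tfrac14(8g)^{-q}>2^{-\log^\beta n}$$

of the constraints, a contradiction. So more than half are uncovered.

Fix an uncovered constraint, with $d\le D$ satisfying tuples. Let $K$ be uniform in $\mathcal K$, let $\mathbf j$ be the indices chosen in step 2, and let $r=(r_\alpha)_\alpha\in\{0,1\}^d$. We show that $r$ is nearly uniform given $\mathbf j$.

Let $K'$ be an independent copy of $K$. For strings of equal length, let $\mathrm{corr}$ denote the fraction of agreeing positions minus the fraction of disagreeing positions. Put

$$\rho_\alpha=\prod_{i=1}^q\mathrm{corr}(K_{x_i,\alpha_i},K'_{x_i,\alpha_i})^t.$$

For fixed $K,K'$ and random $\mathbf j$, the two values of $r_\alpha$ agree with probability $(1+\rho_\alpha)/2$, independently for different $\alpha$. If $\mathrm{col}(\mathbf j)$ denotes the collision probability of $r$ given $\mathbf j$, then

$$\mathbb E_{\mathbf j}\big[2^d\,\mathrm{col}(\mathbf j)\big]=\mathbb E_{K,K'}\prod_\alpha(1+\rho_\alpha).\tag{4}$$

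Since the constraint is uncovered, each $\alpha$ involves an unfixed key $K_{x,a}$. At most $2\cdot2^{0.3\lambda_x}$ strings have correlation exceeding $0.9$ in absolute value with a given string, because the binary entropy of $0.05$ is below $0.3$. Each value of an unfixed key has probability at most $2^{-\lambda_x/2}$. Hence

$$\Pr\big[|\rho_\alpha|>0.9^t\big]\le2\cdot2^{-0.2\lambda}=2\cdot2^{-2D}.$$

The right side of (4) is therefore at most

$$(1+0.9^t)^D+2^D\cdot D\cdot2\cdot2^{-2D}=1+o(1).$$

By Cauchy–Schwarz, the statistical distance of $r$ from uniform, averaged over $\mathbf j$, is at most $\frac12\sqrt{\mathbb E_{\mathbf j}[2^d\,\mathrm{col}(\mathbf j)]-1}=o(1)$.

The example is determined by $C$, $\mathbf j$ and the bits $b\oplus r_\alpha$. If $r$ were uniform, it would be independent of $b$. Thus, averaged over $K\in\mathcal K$, the sentence $\psi$ is correct with probability at most $1/2+o(1)$ on each uncovered constraint, and at most $3/4+o(1)$ overall. But every $K\in\mathcal K$ is good. This contradiction proves the claim.

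There are at most $2^{\Delta-4}$ inequivalent sentences with $m'$ quantifiers. By the claim, with probability at least $15/16$ the keys are good for none of them. In that case, each sentence classifies all $7\Delta$ examples correctly with probability at most $0.9^{7\Delta}\le2^{-\Delta}$. A second union bound shows that, with probability at least $7/8$ overall, no such sentence separates $(\mathcal A,\mathcal B)$. By Theorem 1, Duplicator then wins the $m'$-round game. ∎

Combining this with Proposition 6(1) separates the two games on the simplest ordered structures.

**Corollary 13.** *On binary strings, WIN(EF) is in P, while WIN(MS) is not in BPP unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

## 5 Concluding Remarks

The table collects the results for ordered inputs, with the number of rounds or pebbles part of the input.

| Game | Complexity on ordered structures | Reference |
|---|---|---|
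| EF | time $N^{O(\log N)}$, optimal on graphs under ETH | Prop. 4, Thm. 8 |
| EF on strings | in P | Prop. 6 |
| Pebble | in LOGSPACE | Prop. 6 |
| Existential pebble | EXPTIME-complete | Prop. 6, [15] |
| MS | NP-hard, in $\mathrm{NTIME}(N^{O(\log N)})$ | Prop. 4, Thm. 10 |
| MS on binary strings | NP-hard under randomized reductions, with an additive gap | Thm. 12 |

The main remaining question is whether $\mathrm{WIN}^<(\mathrm{MS})$ is in NP, even on strings. It would also be useful to remove the ternary relation from Theorem 10 while keeping the reduction deterministic.

Our results concern explicitly listed sets, which Lemma 3 always separates with $O(\log N)$ quantifiers when they can be separated at all. They give no superlogarithmic quantifier lower bound for a property in NP. They do show that the short games left by an order are still hard to analyze, and that on strings, counting quantifiers is harder than measuring their depth unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

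## References

1. M. Carmosino, R. Fagin, N. Immerman, P. Kolaitis, J. Lenchner and R. Sengupta. On the number of quantifiers needed to define Boolean functions. MFCS 2024.
2. R. Curticapean, M. Liu, D. Neuen and T. Seppelt. Lower bounds for the Weisfeiler–Leman algorithm via implicit parity systems. arXiv:2612.37711, 2026.
3. I. Dinur, E. Fischer, G. Kindler, R. Raz and S. Safra. PCP characterizations of NP: Toward a polynomially-small error-probability. *Computational Complexity* 20, 2011.
4. A. Ehrenfeucht. An application of games to the completeness problem for formalized theories. *Fundamenta Mathematicae* 49, 1961.
5. R. Fagin, N. Immerman, P. Kolaitis, J. Lenchner and R. Sengupta. Who wins the multi-structural game? arXiv:2507.18718, 2025.
6. R. Fagin, J. Lenchner, K. Regan and N. Vyas. Multi-structural games and number of quantifiers. LICS 2021.
7. U. Feige and J. Kilian. Zero knowledge and the chromatic number. *JCSS* 57, 1998.
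8. M. Göös, S. Lovett, R. Meka, T. Watson and D. Zuckerman. Rectangles are nonnegative juntas. *SIAM Journal on Computing* 45, 2016.
9. M. Grohe. Equivalence in finite-variable logics is complete for polynomial time. *Combinatorica* 19, 1999.
10. S. Hirahara. NP-hardness of learning programs and partial MCSP. FOCS 2022.
11. N. Immerman. Number of quantifiers is better than number of tape cells. *JCSS* 22, 1981.
12. R. Impagliazzo and R. Paturi. On the complexity of $k$-SAT. *JCSS* 62, 2001.
13. B. Khoussainov and J. Liu. On complexity of Ehrenfeucht–Fraïssé games. LFCS 2007.
14. J. Koenig, O. Padon, N. Immerman and A. Aiken. First-order quantified separators. PLDI 2020.
15. P. Kolaitis and J. Panttaja. On the complexity of existential pebble games. CSL 2003.
16. OpenAI. Variable-dimension Weisfeiler–Leman equivalence on general and subcubic graphs. Preprint, github.com/openai/math, 2026.
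17. M. Pătraşcu and R. Williams. On the possibility of faster SAT algorithms. SODA 2010.
18. E. Pezzoli. Computational complexity of Ehrenfeucht–Fraïssé games on finite structures. CSL 1998.
19. J. Rosenstein. *Linear Orderings*. Academic Press, 1982.
20. D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. *Theory of Computing* 3, 2007.
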